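\documentclass{amsart}
\usepackage{amssymb}

\title{Defining henselian valuations by two equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Jahnke and Koenigsmann on the
existence of definable non-trivial henselian valuations, with and without
parameters. The valuations are obtained from the multiplier rings of
fractional ideals, each defined by a single polynomial equation. One
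equation deals with non-divisible value groups and another with separably
closed residue fields, in all characteristics. The canonical $p$-henselian
valuation is not needed.
\end{abstract}

\maketitle

\section{Introduction}
Call a field \emph{henselian} if it carries a non-trivial henselian
valuation, and call a valuation \emph{definable} if its ring is definable
in the language of rings. Jahnke and Koenigsmann \cite{JK17} showed that a
henselian field $K$ has a definable non-trivial henselian valuation in all
but a few situations. They described these in terms of the canonical
henselian valuation $v_K$ (see Section~\ref{sec:can}). Our aim is to prove
their theorems directly from textbook valuation theory and model theory.

The proof in \cite{JK17} starts from the canonical $p$-henselian valuation
on a finite extension of $K$. The definability of this valuation is the
main theorem of \cite{JK15b}, which builds on \cite{Koe95} and requires a
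long computation in residue characteristic $p$. Henselian coarsenings are
then found by means of Hong's theorems \cite{Hon14} and two constructions of
definable convex subgroups. Two further cases are imported from
\cite{JK15a} and \cite{FJ15}. The later extension to positive residue
characteristic by Ketelsen, Ramello and Szewczyk \cite{KRS24} takes these
results as its input.

We assume none of them. Our starting point is that the multiplier ring of
a non-zero proper $\cO_v$-submodule of $K$ is a non-trivial coarsening of
$v$. Thus it is enough to define one such module, and we do so in two ways.

In Section~\ref{sec:anti} we use the set of all $x$ for which
$$y^p-y^{p-1}=tx^p$$
has a solution. This set was used by Hong \cite{Hon14} and by Krapp,
Kuhlmann and Link \cite{KKL23} to define a given valuation. The method goes
back to J.~Robinson and Ax \cite{Ax65}, and the removal of $t$ by
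quantifying over it appears in \cite{Ax65}, \cite[Lemma 3.6]{Koe04} and
\cite{Hon14} for special value groups. What we add is a first-order
condition on $t$ which makes this work for every value group that is
neither $p$-divisible nor $p$-antiregular (Lemma~\ref{dich}).

In Section~\ref{sec:res} we use the set of all $x$ for which
$$x^{2n}f(a)f(b)=x(a-b)$$
has a solution, where $f$ is separable and irreducible of degree $n>1$. If
the residue field is separably closed, this set is the fractional ideal
measuring the distance from a root of $f$ to $K$ (Lemma~\ref{dist}). Such
ideals and their multiplier rings are studied by F.-V.~Kuhlmann
\cite{Kuh25} in expansions of the language of valued fields. For extensions
with independent defect, the associated valuations are shown in
\cite{KRS24} to be definable in the language of rings, by Beth's theorem.
Our equation is a variant of the curve $f(X)f(Y)=c^2$ from the Frey--Prestel
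argument on valuations of PAC fields \cite[\S 11.5]{FrJ08}. To our
knowledge, Lemma~\ref{dist} is new.

In Section~\ref{sec:0} we deduce the main theorem of \cite{JK17}.

\begin{ThmA}
Let $K$ be henselian and not separably closed. If no non-trivial henselian
valuation on $K$ is $\emptyset$-definable, then
\begin{enumerate}
\item $Kv_K$ is not separably closed,
\item $Kv_K$ is $t$-henselian, and
\item for each prime $p$, the group $v_KK$ is $p$-divisible or
$p$-antiregular.
\end{enumerate}
\end{ThmA}

Here a field is \emph{$t$-henselian} if it is elementarily equivalent to a
henselian field; antiregularity is recalled in Section~\ref{sec:anti}.
Section~\ref{sec:1} treats definitions with parameters. We prove the
stronger of the two forms in which the next result is stated in \cite{JK17}.

\begin{ThmB}
Let $K$ be henselian and not separably closed. If no non-trivial henselian
valuation on $K$ is definable with at most one parameter, then
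\begin{enumerate}
\item $Kv_K$ is not separably closed,
\item $Kv_K$ has a henselian elementary extension $L$ with $v_LL$ divisible,
and
\item $v_KK$ is divisible.
\end{enumerate}
\end{ThmB}

For completeness we include the converse in equicharacteristic $0$
(Corollary~\ref{conv}). The last section shows that Lemma~\ref{dich} also
gives the third theorem of \cite{JK17}, and that the hypothesis
$\sqrt{-1}\in K$ imposed there for $p=2$ can be dropped.

\begin{ThmC}
Let $K$ be a field and $p$ a prime.
\begin{enumerate}
\item If some henselian valuation on $K$ is tamely branching at $p$, then
one such valuation is definable with one parameter.
\item If $K$ contains a primitive $p$th root of unity and some $p$-henselian
valuation on $K$ is tamely branching at $p$, then one such valuation is
$\emptyset$-definable.
\end{enumerate}
\end{ThmC}

\section{Henselian valuations and their coarsenings}\label{sec:can}
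The ring, maximal ideal, value group and residue field of a valuation $v$ on
$K$ are written $\cO_v$, $\fm_v$, $vK$ and $Kv$. A bar denotes reduction
modulo $\fm_v$. We identify a valuation with its ring.

\subsection{Coarsenings}
The rings between $\cO_v$ and $K$ are valuation rings, the
\emph{coarsenings} of $v$. They form a chain and correspond to the convex
subgroups of $vK$. If $w$ corresponds to $\Delta$, then
$\fm_w\subseteq\fm_v$ and $wK=vK/\Delta$, and $v$ induces a valuation
$\bar v$ on $Kw$ with value group $\Delta$ and residue field $Kv$.
Conversely, $w$ can be composed with any valuation on $Kw$. The valuation
$v$ is henselian if and only if $w$ and $\bar v$ are. See
\cite[\S 2.3 and Corollary 4.1.4]{EP05}.

For any subset $I\subseteq K$, put
$$R(I)=\{r\in K\mid rI\subseteq I\}.$$
If $I$ is definable, then so is $R(I)$, with the same parameters. The
following is well known.

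\begin{Lem}\label{mult}
If $I$ is an $\cO_v$-submodule of $K$ with $0\neq I\neq K$, then $R(I)$ is a
non-trivial coarsening of $v$.
\end{Lem}
\begin{proof}
Clearly $R(I)$ is a ring containing $\cO_v$. If $0\ne a\in I$ and
$b\in K\setminus I$, then $b/a\notin R(I)$.
\end{proof}

\subsection{The canonical henselian valuation}
We recall from \cite[\S 4.4]{EP05} that two henselian valuations on a field
are comparable if their residue fields are not separably closed. If some
henselian valuation on $K$ has separably closed residue field, then $v_K$
denotes the coarsest one with this property. Otherwise $v_K$ denotes the
finest henselian valuation on $K$, and then $Kv_K$ is not henselian. If $K$
is henselian and not separably closed, then $v_K$ is non-trivial.

\section{Non-divisible value groups}\label{sec:anti}
Fix a prime $p$. Quotients of ordered abelian groups are taken by convex
subgroups.

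\begin{Def}[\cite{JK17}]
An ordered abelian group is \emph{$p$-antiregular} if none of its
non-trivial quotients is $p$-divisible or of rank $1$.
\end{Def}

Let $K$ be a field, let $h\in\mathbb{Z}[Y]$ be monic of degree $p$, and let
$P=h(K)$. Until Section~\ref{sec:tame} only $h=Y^p-Y^{p-1}$ will be used.
For $t\in K^\times$ put
$$I_t=\{x\in K\mid tx^p\in P\},\qquad R_t=R(I_t).$$
Consider also the $\emptyset$-definable set
$$T=\{t\in K^\times\mid \text{there is no $x\in K^\times$ with
$tx^p\in P$ and $(tx^p)^{-1}\in P$}\}.$$
Multiplying $t$ by $s^p$, with $s\in K^\times$, turns $I_t$ into
$s^{-1}I_t$. So it changes neither $R_t$ nor whether $t$ lies in $T$.

\begin{Lem}\label{dich}
Let $v$ be a valuation on $K$ with $\fm_v\subseteq P$, and let
$t\in K^\times$.
\begin{enumerate}
\item If $v(t)\notin p\,vK$, then $t\in T$ and $R_t$ is a non-trivial
coarsening of $v$.
\item If $v(t)\in p\,vK$ and $t\in T$, then $R_t\subseteq\cO_v$.
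\end{enumerate}
\end{Lem}
\begin{proof}
(1) If $v(h(y))<0$, then $v(y)<0$ and $v(h(y))=p\,v(y)$. Hence an element
$c\in K^\times$ with $v(c)\notin p\,vK$ lies in $P$ if and only if $v(c)>0$.
Applying this to $tx^p$ and its inverse, we get $t\in T$ and
$$I_t=\{x\in K\mid v(tx^p)>0\}.$$
This is an $\cO_v$-module which contains exactly one of $t$ and $t^{-1}$, so
Lemma~\ref{mult} applies.

(2) We may assume $v(t)=0$. Then $\fm_v\subseteq I_t$. If $v(x)<0$, then
$(tx^p)^{-1}\in\fm_v\subseteq P$, so $x\notin I_t$ because $t\in T$. Thus
$\fm_v\subseteq I_t\subseteq\cO_v$. An element $r\in R_t\setminus\cO_v$
would now satisfy $r^{-1}\in I_t$, and hence
$r=r^2r^{-1}\in I_t\subseteq\cO_v$, which is absurd.
\end{proof}

\begin{Prop}\label{group}
Let $v$ be a henselian valuation on $K$ with $vK\neq p\,vK$.
\begin{enumerate}
\item Some non-trivial coarsening of $v$ is definable with one parameter.
\item If $vK$ is not $p$-antiregular, then some non-trivial coarsening of
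$v$ is $\emptyset$-definable.
\end{enumerate}
\end{Prop}
\begin{proof}
Take $h=Y^p-Y^{p-1}$. Since $1$ is a simple root of $\bar h$, Hensel's Lemma
gives $\fm_v\subseteq P$. So (1) follows from Lemma~\ref{dich}(1).

For (2), consider the $\emptyset$-definable set
$$\cO=\bigcup_{t\in T}R_t.$$
By Lemma~\ref{dich}, the terms with $v(t)\notin p\,vK$ form a non-empty
chain of non-trivial coarsenings of $v$, and the other terms are contained
in $\cO_v$. Hence $\cO$ is a coarsening of $v$.

By assumption, $v$ has a non-trivial coarsening $w$ such that $wK$ is
$p$-divisible or of rank $1$. In the first case, Lemma~\ref{dich}(2) applied
to $w$ gives $\cO\subseteq\cO_w$. In the second case, $w$ is the coarsest
non-trivial coarsening of $v$, so again $\cO\subseteq\cO_w$. Therefore
$\cO\neq K$.
\end{proof}

\section{Conditions on the residue field}\label{sec:res}
We begin with separably closed residue fields. For a monic polynomial
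$f\in K[X]$ of degree $n$, put
$$J_f=\{x\in K\mid \exists a,b\in K:\ x^{2n}f(a)f(b)=x(a-b)\}.$$
A henselian valuation $v$ on $K$ extends uniquely to the algebraic closure,
and we write $v$ for the extension too. Conjugate elements then have the
same value.

\begin{Lem}\label{dist}
Let $(K,v)$ be henselian with $Kv$ separably closed. Let $f\in K[X]$ be
monic, irreducible and separable of degree $n>1$, with root $\alpha$. Then
$$J_f=\{x\in K\mid v(x(c-\alpha))\geq 0\text{ for some }c\in K\}.$$
\end{Lem}
\begin{proof}
Both sets contain $0$, so let $x\neq0$. Suppose
$x^{2n}f(a)f(b)=x(a-b)$, and put $\beta=v(x(a-\alpha))$ and
$\gamma=v(x(b-\alpha))$. Taking values gives
$$n\beta+n\gamma=v(x(a-b))\geq\min\{\beta,\gamma\},$$
so $\beta$ and $\gamma$ are not both negative.

Conversely, suppose $v(x(c-\alpha))\geq0$. The monic polynomial
$g(Y)=x^nf(c+Y/x)$ lies in $\cO_v[Y]$, as its roots are the conjugates of
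$x(\alpha-c)$. If $\bar g$ has a root in $Kv$, let $A\in\cO_v$ be a lift of
that root. If not, then all irreducible factors of $\bar g$ are inseparable,
so $\bar g'=0$, and we let $A=0$. In both cases the polynomial
$$q(Y)=g(A)g(Y)+Y-A\in\cO_v[Y]$$
satisfies $\bar q'=1$. Thus $\bar q$ is non-constant and separable, and so
it has a simple root in $Kv$. By Hensel's Lemma, which does not require $q$
to be monic \cite[Theorem 4.1.3]{EP05}, $q$ has a root $B\in K$. For
$a=c+A/x$ and $b=c+B/x$ we obtain
\[x^{2n}f(a)f(b)=g(A)g(B)=A-B=x(a-b).\qedhere\]
\end{proof}

The next statement is \cite[Theorem 3.10]{JK15a}, now with an explicit
formula.

\begin{Prop}\label{sep}
Let $v$ be a non-trivial henselian valuation on $K$. If $Kv$ is separably
closed and $K$ is not, then some non-trivial coarsening of $v$ is
$\emptyset$-definable.
\end{Prop}
\begin{proof}
Let $f$ and $\alpha$ be as in Lemma~\ref{dist}. By that lemma, $J_f$ is an
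$\cO_v$-module containing every $x$ with $v(x)\geq-v(\alpha)$. Let
$\alpha'\neq\alpha$ be another root of $f$. For $c\in K$ we have
$v(c-\alpha)=v(c-\alpha')$, and hence $v(\alpha-\alpha')\geq v(c-\alpha)$.
So every $x\in J_f$ satisfies $v(x)\geq-v(\alpha-\alpha')$. Since $vK$ is
non-trivial and cofinal in its divisible hull, it follows that
$0\neq J_f\neq K$. By Lemma~\ref{mult}, $R(J_f)$ is a non-trivial coarsening
of $v$.

Now fix $n>1$ such that $K$ has a separable extension of degree $n$. The
intersection of the rings $R(J_f)$, over all monic irreducible separable $f$
of degree $n$, is $\emptyset$-definable, contains $\cO_v$ and is not $K$.
\end{proof}

For residue fields which are not $t$-henselian we keep the known
comparability argument, cf.~\cite[Proposition 5.5]{FJ15} and \cite{Pre15}.
It uses Beth's theorem \cite[Theorem 5.5.4]{Hod97} in the following form: if
no field has two distinct valuations that both make it elementarily
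equivalent to the valued field $(K,v)$, then $v$ is $\emptyset$-definable.

\begin{Prop}\label{beth}
Let $(K,v)$ be henselian. If $Kv$ is neither separably closed nor
$t$-henselian, then $v$ is $\emptyset$-definable.
\end{Prop}
\begin{proof}
Suppose $(M,u)\equiv(M,w)\equiv(K,v)$. Then $u$ and $w$ are henselian and
their residue fields are not separably closed. So they are comparable, say
$\cO_u\subseteq\cO_w$. The henselian valuation induced by $u$ on
$Mw\equiv Kv$ is trivial, since $Kv$ is not $t$-henselian. Hence $u=w$.
\end{proof}

\section{Definitions without parameters}\label{sec:0}
The main theorem is now immediate.

\begin{proof}[Proof of Theorem A]
The valuation $v_K$ is non-trivial, and all its coarsenings are henselian.
So by hypothesis none of its non-trivial coarsenings is
$\emptyset$-definable. Proposition~\ref{sep} gives (1),
Proposition~\ref{beth} then gives (2), and Proposition~\ref{group}(2)
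gives (3).
\end{proof}

\section{Definitions with parameters}\label{sec:1}
To obtain condition (2) of Theorem B we pass to an ultrapower, as in
\cite[\S 3]{KRS24}. Recall the Keisler--Shelah theorem
\cite[Theorem 8.5.10]{Hod97}: if $M\equiv N$, then $M^\cU\cong N^\cU$ for
some ultrafilter $\cU$.

\begin{proof}[Proof of Theorem B]
Theorem A gives (1), and Proposition~\ref{group}(1) gives (3). By Theorem A,
$Kv_K$ is also elementarily equivalent to a henselian field. So some
ultrapower $L=(Kv_K)^\cU$ is henselian. It is the residue field of
$(K^*,v^*)=(K,v_K)^\cU$. Let $w$ be the composition of $v^*$ with $v_L$.
Then $w$ is henselian, and $wK^*$ has the convex subgroup $v_LL$, with
non-trivial divisible quotient $v^*K^*$.

Suppose that $v_LL$ is not $p$-divisible for some prime $p$. Then $wK^*$ is
neither $p$-divisible nor $p$-antiregular. By Proposition~\ref{group}(2), a
formula without parameters defines a non-trivial henselian valuation on
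$K^*$. The same formula does so on $K\equiv K^*$, a contradiction. This
proves (2).
\end{proof}

The converse in equicharacteristic $0$ is \cite[Corollary 6.1]{JK17}. As in
that paper, we derive it from a consequence of Pas's quantifier elimination
(\cite{Pas89}; see also \cite[\S 5]{vdD14}): in a henselian valued field of
residue characteristic $0$, each subset of the value group that is definable
with parameters in the valued field is definable with parameters in the
ordered group.

\begin{Cor}\label{conv}
Let $K$ be henselian and not separably closed, with $\chr Kv_K=0$. Then $K$
has no definable non-trivial henselian valuation if and only if conditions
{\rm(1)--(3)} of Theorem B hold.
\end{Cor}
\begin{proof}
One direction is Theorem B. Assume (1)--(3). By (1), $v_L$ is non-trivial.
Its restriction to the relatively algebraically closed subfield $Kv_K$ is
henselian, hence trivial, so $\chr Lv_L=0$. Choose $\cU$ with
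$(Kv_K)^\cU\cong L^\cU$, put $(K^*,v^*)=(K,v_K)^\cU$, and compose $v^*$ with
$v_L^\cU$ along this isomorphism. The result is a henselian valuation $w$,
strictly finer than $v^*$, with residue characteristic $0$ and divisible
value group.

A definable non-trivial henselian valuation on $K$ would coarsen $v_K$, by
(1). Its defining formula would give a non-trivial coarsening of $v^*$, and
so a proper non-zero convex subgroup of $wK^*$ that is definable in the
ordered group. This is impossible: by quantifier elimination, definable
subsets of a divisible ordered abelian group are finite unions of points and
intervals.
\end{proof}

\section{Tamely branching valuations}\label{sec:tame}
This section is not needed for Theorems A and B.

\begin{Def}
A valuation $v$ on $K$ is \emph{tamely branching at $p$} if $\chr Kv\neq p$
and $vK\neq p\,vK$, and if, in case $[vK:p\,vK]=p$, the field $Kv$ has a
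finite separable extension whose degree is a multiple of $p^2$.
\end{Def}

\begin{Lem}\label{coarse}
Let $v$ be tamely branching at $p$, and let $w$ be a coarsening of $v$ with
$wK\neq p\,wK$. Then $w$ is tamely branching at $p$.
\end{Lem}
\begin{proof}
Clearly $\chr Kw\neq p$. Assume $[wK:p\,wK]=p$ and write $wK=vK/\Delta$. If
some $s\in (Kw)^\times$ has $\bar v(s)\notin p\Delta$, then $X^{p^2}-s$ is
separable and irreducible over $Kw$, since its roots have values of order
$p^2$ modulo $\Delta$. Otherwise $\Delta=p\Delta$ and $[vK:p\,vK]=p$. Then
there is a monic irreducible separable polynomial over $Kv$ of degree
divisible by $p^2$. Any monic lift of it to $\cO_{\bar v}[X]$ is irreducible
and separable over $Kw$.
\end{proof}

\begin{Lem}\label{unit}
In the situation of Lemma~\ref{dich}{\rm(1)}, we have
$t\notin R_t^\times(K^\times)^p$. In particular, the value group of $R_t$ is
not $p$-divisible.
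\end{Lem}
\begin{proof}
Otherwise we may assume $t\in R_t^\times$. Then $t^2I_t=I_t$, although $I_t$
contains exactly one of $t$ and $t^{-1}$.
\end{proof}

A valuation is \emph{$p$-henselian} if it extends uniquely to every Galois
extension of $p$-power degree. If $K$ contains a primitive $p$th root of
unity and $\chr Kv\neq p$, then $v$ is $p$-henselian if and only if
$1+\fm_v\subseteq(K^\times)^p$ (see \cite[\S 1]{Koe95} or
\cite[\S 4.2]{EP05}).

\begin{proof}[Proof of Theorem C]
Let $v$ be the given valuation.

(1) Take $h=Y^p-Y^{p-1}$ and any $t\in K^\times$ with $v(t)\notin p\,vK$. By
Lemmas \ref{dich}(1), \ref{unit} and~\ref{coarse}, $R_t$ is as required.

(2) Take $h=Y^p-1$, so that $\fm_v\subseteq P$. Let $T'$ be the
$\emptyset$-definable set of those $t\in T$ for which $R_t$ is a valuation
ring, its maximal ideal lies in $P$ and does not contain $p$, and
$t\notin R_t^\times(K^\times)^p$. By Lemmas \ref{dich}(1) and~\ref{unit},
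$T'$ contains every $t\in K^\times$ with $v(t)\notin p\,vK$. For
$s,t\in T'$, Lemma~\ref{dich} applied to the valuation $R_s$ shows that
$R_s$ and $R_t$ are comparable. Hence
$$\cO_w=\bigcap_{t\in T'}R_t$$
is an $\emptyset$-definable valuation ring, and $\fm_w$ is the union of the
maximal ideals of the $R_t$. So $\chr Kw\neq p$ and $\fm_w\subseteq P$,
which makes $w$ $p$-henselian. Moreover, $w(t)\notin p\,wK$ for all
$t\in T'$.

If $v(t)\notin p\,vK$ for all $t\in T'$, then $w$ coarsens $v$, and
Lemma~\ref{coarse} applies. Otherwise choose $t\in T'$ with
$v(t)\in p\,vK$. Then $\cO_w\subseteq R_t\subseteq\cO_v$ by
Lemma~\ref{dich}(2), and $w(t)$ gives a non-zero element in the kernel of
the surjection $wK/p\,wK\to vK/p\,vK\neq0$. Thus $[wK:p\,wK]>p$, and again
$w$ is tamely branching at $p$.
\end{proof}

\end{document}
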